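\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\thalf}{\tfrac{1}{2}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Ivi\'c's mean square conjecture for the fourth moment of zeta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E_2(T)$ be the error term in the fourth moment of the Riemann zeta function. Ivi\'c conjectured that $\int_0^T E_2(t)^2\,dt \sim CT^2$. We disprove this by showing that
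$$\limsup_{T\to\infty}\frac{1}{T^2(\log\log\log T)^6}\int_0^T E_2(t)^2\,dt \geq \frac{1}{36\pi}.$$
Every absolute moment of $E_2(t)/\sqrt{t}$ of order at least $1$ is likewise unbounded. The proof evaluates a Fourier coefficient of $E_2$, at specially chosen heights, in terms of the cubic moment of Maass form $L$-functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $T>0$ define $E_2(T)$ by
\begin{align*}
\int_0^T \left|\zeta(\thalf+it)\right|^4 dt = T P_4(\log T) + E_2(T),
\end{align*}
where $P_4$ is the quartic polynomial for which $E_2(T)=o(T)$ \cite{HB79}. Write $\log_3 T \coloneqq \log\log\log T$.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. For any
\begin{itemize}
\item $0<\eps<1$,
\item real number $X$ which is sufficiently large in terms of $\eps$,
\end{itemize}
there exists $T$ with $\exp(\sqrt{\log X}) \leq T \leq X$ such that
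\begin{align}\label{main_square}
\int_0^T E_2(t)^2\,dt \geq \left(\frac{1}{36\pi}-\eps\right) T^2 (\log_3 T)^6.
\end{align}
For the same $T$, every real $A\geq 1$, and both choices of sign,
\begin{align}\label{main_moments}
\int_{T/2}^T \max\!\big(\pm E_2(t),\,0\big)^A\,dt \geq c^A\, T^{1+\frac{A}{2}} (\log_3 T)^{3A},
\end{align}
and $E_2$ changes sign at least $(\log_3 T)^{6-\eps}$ times in $[T/2,T]$.
\end{theorem}

The error term $E(T)$ in the second moment of $\zeta$ satisfies $\int_0^T E(t)^2\,dt \sim C'T^{3/2}$, by a theorem of Heath-Brown \cite{HB78}. Ivi\'c (see \cite[\S 5]{Ivi03}) conjectured the analogous formula
\begin{align}\label{conjecture}
\int_0^T E_2(t)^2\,dt \sim CT^2
\end{align}
for some $C>0$. Theorem \ref{main} shows that \eqref{conjecture} is false, and that the integral is not even $\cO(T^2)$. The conjecture also cannot be repaired by discarding a set of $T$ of logarithmic density zero.

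\begin{theorem}\label{density}
There is an absolute constant $B$ such that, for every $V\geq 1$, the set $\mathcal{T}_V$ of $T\geq 1$ with $\int_0^T E_2(t)^2\,dt \geq VT^2$ satisfies
\begin{align*}
\liminf_{X\to\infty}\frac{1}{\log X}\int_{\mathcal{T}_V\cap[1,X]}\frac{dT}{T} \geq \exp\!\left(-\exp\!\big(BV^{1/6}\big)\right).
\end{align*}
\end{theorem}

Most of what is known about $E_2$ comes from Motohashi's spectral decomposition of the fourth moment \cite{Mot93, Mot97}. Ivi\'c and Motohashi \cite{IM94} used it to bound the mean square by $T^2$ times a power of $\log T$. The best previous estimates we know of are
\begin{align*}
T^2 \ll \int_0^T E_2(t)^2\,dt \ll T^2(\log T)^8.
\end{align*}
The lower bound, which is the result closest to ours, is due to Ivi\'c \cite{Ivi99}. The upper bound is due to Durkan, Paloj\"arvi, and Trudgian \cite{DPT}. As for individual values, Ivi\'c and Motohashi \cite{IM90} proved that $E_2(T)=\Omega(T^{1/2})$, Motohashi \cite{Mot95} obtained both signs, and Kaczorowski and Szyd\l{}o \cite{KS97} refined this further. The bound \eqref{main_moments} of course forces large individual values, but it is a statement of a different kind. For example, $E(T)/T^{1/4}$ is unbounded \cite{HI} even though its mean square converges.

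The reason that $E_2$ behaves differently from $E$ is visible in Motohashi's formula. In the notation of Section \ref{background}, and ignoring convergence, it says that $E_2(t)$ is modelled by
\begin{align}\label{model}
\pi\sqrt{\frac{t}{2}}\,\sum_j \alpha_j H_j(\thalf)^3\,\kappa_j^{-3/2}\cos\!\left(\kappa_j\log\frac{\kappa_j}{4et}\right).
\end{align}
The sum oscillates in the variable $\log t$, which moves only a bounded distance as $t$ runs over $[T/2,T]$. Averaging over $t$ therefore does not separate nearby $\kappa_j$.

To exploit this we choose $\tau$ so that $\tau^{i\kappa_j}$ is close to $1$ for many $j$. This use of Dirichlet's box principle goes back to Hardy \cite{Har}, and Phillips and Rudnick \cite{PR} applied it to Laplace eigenvalues in the hyperbolic circle problem. In those settings it makes all of the relevant terms point in one direction. Here it does not, because of the nonlinear phase $\kappa_j\log\kappa_j$ in \eqref{model}; see \cite{Ivi05} for a study of sums with this phase. A second difficulty is that the available bounds for the large $\kappa_j$ in \eqref{model} lose powers of $\log T$, which is far more than we are trying to gain.

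We handle both difficulties by integrating $E_2(t)$ against the additive character $e^{-4it/\tau}$. The Mellin transform of this character has a phase which cancels the one in \eqref{model} for all $j$ at once, and it discards the large $\kappa_j$. The outcome is an asymptotic formula, Proposition \ref{resonance}. Informally, it says that for $t/\tau$ up to about $(\log\log\tau)^{1/2}$ the function $E_2(t)$ has a component
\begin{align*}
\frac{8}{3\sqrt{\pi}}\,\sqrt{t}\,\left(\log\frac{t}{\tau}\right)^{3}\cos\!\left(\frac{4t}{\tau}-\frac{\pi}{4}\right).
\end{align*}
This component is spread over the whole interval, which is why it affects even the first absolute moment.

Our results are lower bounds only. They are consistent with the conjecture $E_2(T)\ll T^{1/2+\eps}$, and they say nothing about moments of order $A<1$. They also leave open whether \eqref{conjecture} has a true analogue for the logarithmic average $\frac{1}{\log T}\int_1^T E_2(t)^2\,t^{-2}\,dt$.

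\section{Background}\label{background}

\subsection{Hecke series}

Let $\{f_j\}$ be an orthonormal basis of Hecke--Maass cusp forms for $\mathrm{SL}_2(\Z)$, with Laplace eigenvalues $\tfrac14+\kappa_j^2$. All of the $\kappa_j$ are real and exceed $1$. Following \cite{Mot97}, write
\begin{align*}
f_j(x+iy)=\sqrt{y}\,\sum_{n\neq 0}\rho_j(n)K_{i\kappa_j}(2\pi|n|y)e^{2\pi i nx}, \qquad \alpha_j \coloneqq \frac{|\rho_j(1)|^2}{\cosh(\pi\kappa_j)},
\end{align*}
and let $H_j(s)$ be the Hecke $L$-function of $f_j$. Set
\begin{align*}
c_j \coloneqq \alpha_j H_j(\thalf)^3.
\end{align*}
The Weyl law \cite[(11.5)]{Iwa} gives $\#\{j:\kappa_j\leq M\}\sim M^2/12$. In particular, for all large $M$,
\begin{align}\label{weyl}
\#\{j:\kappa_j\leq M\}\leq M^2.
\end{align}

\begin{lemma}[Katok--Sarnak \cite{KS93}]\label{positivity}
For every $j$ we have $H_j(\thalf)\geq 0$, and hence $c_j\geq 0$.
\end{lemma}

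\begin{lemma}[Ivi\'c \cite{Ivi02}]\label{cubic}
There is a cubic polynomial $P_3$ with leading coefficient $\frac{4}{3\pi^2}$ such that, for $K\geq 2$,
\begin{align*}
\sum_{\kappa_j\leq K}c_j = K^2P_3(\log K)+\cO\!\left(K^{5/4}(\log K)^{37/4}\right).
\end{align*}
\end{lemma}

By dyadic summation, $\sum_j c_j\kappa_j^{-\sigma}$ converges for every $\sigma>2$.

\subsection{The explicit formula}

Define
\begin{align*}
\cE(T)\coloneqq\int_0^T E_2(t)\,dt
\end{align*}
and, for real $\kappa\neq 0$,
\begin{align*}
r(\kappa)\coloneqq \sqrt{\frac{\pi}{2}}\left(2^{-i\kappa}\,\frac{\Gamma(\frac14-\frac{i\kappa}{2})}{\Gamma(\frac14+\frac{i\kappa}{2})}\right)^{3}\frac{\Gamma(2i\kappa)\cosh(\pi\kappa)}{\half+i\kappa}.
\end{align*}
Note that $r(-\kappa)=\overline{r(\kappa)}$. We use Motohashi's formula in the following integrated form.

\begin{lemma}[Ivi\'c \cite{Ivi00}]\label{explicit}
For $T\geq 2$,
\begin{align*}
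\cE(T)=\sum_{\pm}\sum_j c_j\, r(\pm\kappa_j)\,\frac{T^{\frac32\pm i\kappa_j}}{\frac32\pm i\kappa_j}+\cO\!\left(\frac{T^{3/2}}{\log T}\right).
\end{align*}
\end{lemma}

The error term in \cite{Ivi00} is smaller, namely $\cO\big(T^{3/2}\exp(-C(\log T)^{3/5}(\log\log T)^{-1/5})\big)$ for some $C>0$. The version above is all we need.

\begin{lemma}\label{stirling}
For $\kappa\geq 1$,
\begin{align*}
r(\kappa)=\frac{\pi}{2\sqrt2}\,\kappa^{-3/2}\left(\frac{4e}{\kappa}\right)^{i\kappa}\left(1+\cO(\kappa^{-1})\right).
\end{align*}
\end{lemma}

\begin{proof}
Up to factors $1+\cO(\kappa^{-1})$, Stirling's formula gives
\begin{align*}
2^{-i\kappa}\,\frac{\Gamma(\frac14-\frac{i\kappa}{2})}{\Gamma(\frac14+\frac{i\kappa}{2})}\sim e^{\frac{\pi i}{4}}\left(\frac{e}{\kappa}\right)^{i\kappa},
\qquad
\Gamma(2i\kappa)\cosh(\pi\kappa)\sim \frac{\sqrt\pi}{2\sqrt\kappa}\,e^{-\frac{\pi i}{4}}\left(\frac{2\kappa}{e}\right)^{2i\kappa}.
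\end{align*}
Cube the first expression, multiply by the second and by $\sqrt{\pi/2}$, and divide by $\thalf+i\kappa=i\kappa(1+\cO(\kappa^{-1}))$.
\end{proof}

In particular the series in Lemma \ref{explicit} converges absolutely, and locally uniformly in $T$.

\begin{corollary}\label{increments}
Fix $0\leq\theta<\thalf$. For $T\geq 4$ and $T/2\leq t_1<t_2\leq T$,
\begin{align*}
\int_{t_1}^{t_2}E_2(t)\,dt\ll T^{3/2}\left(\left(\frac{t_2-t_1}{T}\right)^{\theta}+\frac{1}{\log T}\right).
\end{align*}
\end{corollary}

\begin{proof}
Put $\delta=(t_2-t_1)/T$. For $s=\frac32\pm i\kappa_j$ we have
$$|t_2^s-t_1^s|\ll T^{3/2}\min(1,\kappa_j\delta)\leq T^{3/2}(\kappa_j\delta)^\theta.$$
Now apply Lemmas \ref{explicit} and \ref{stirling}, and the convergence of $\sum_j c_j\kappa_j^{\theta-5/2}$.
\end{proof}

\section{Spectral decomposition}\label{spectral_section}

From here on $w$ denotes a smooth nonnegative function supported in an interval $[a,b]$ with $0<a<b\leq 1$. Implied constants may depend on $w$.

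\begin{definition}\label{I_def}
For $T>0$, $K\geq 2$, and $\kappa\in\R$, define
\begin{align*}
I_w(T,K)&\coloneqq\int_0^\infty\frac{E_2(Ty)}{\sqrt{Ty}}\,w(y)\,e^{-i(Ky-\frac{\pi}{4})}\,dy,\\
J_w(\kappa,K)&\coloneqq\int_0^\infty y^{i\kappa}\,w(y)\,e^{-i(Ky-\frac{\pi}{4})}\,dy.
\end{align*}
\end{definition}

The goal of this section is to write the Fourier coefficient $I_w(T,K)$ as a finite spectral sum with nonnegative coefficients and a phase that is linear in $\kappa_j$. We state three lemmas and then prove them.

\begin{lemma}\label{I_expansion}
For $K\geq 2$ and $T\geq 4a^{-2}$,
\begin{align*}
I_w(T,K)=\sum_\pm\sum_j c_j\,r(\pm\kappa_j)\,T^{\pm i\kappa_j}J_w(\pm\kappa_j,K)+\cO\!\left(\frac{K}{\log T}\right).
\end{align*}
\end{lemma}

\begin{lemma}\label{J_asymptotic}
Let $K\geq 2$. If $aK/2\leq\kappa\leq 2bK$, then
\begin{align*}
J_w(\kappa,K)=\frac{\sqrt{2\pi\kappa}}{K}\left(\frac{\kappa}{eK}\right)^{i\kappa}w\!\left(\frac{\kappa}{K}\right)+\cO\!\left(K^{-3/2}\right).
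\end{align*}
For all other real $\kappa$ we have $J_w(\kappa,K)\ll(K+|\kappa|)^{-2}$.
\end{lemma}

\begin{lemma}\label{smooth_cubic}
For $K\geq 2$,
\begin{align*}
\frac{\pi^{3/2}}{2K}\sum_j\frac{c_j}{\kappa_j}\,w\!\left(\frac{\kappa_j}{K}\right)=\frac{4}{3\sqrt\pi}(\log K)^3\int_0^1w(y)\,dy+\cO\!\left((\log K)^2\right).
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{I_expansion}]
Let $g(y)=y^{-1/2}w(y)e^{-i(Ky-\pi/4)}$, so that $g'(y)\ll K$. Integration by parts gives
\begin{align*}
I_w(T,K)=-T^{-3/2}\int_a^b\cE(Ty)\,g'(y)\,dy.
\end{align*}
For $y\in[a,b]$ we have $Ty\geq 2\sqrt T$. Thus Lemma \ref{explicit} applies, and its error term contributes $\cO(K/\log T)$. The series converges uniformly on $[a,b]$, so we may integrate it term by term. For $\kappa=\pm\kappa_j$, a second integration by parts gives
\begin{align*}
-T^{-3/2}\int_a^b\frac{(Ty)^{\frac32+i\kappa}}{\frac32+i\kappa}\,g'(y)\,dy=T^{i\kappa}\int_a^b y^{\half+i\kappa}g(y)\,dy=T^{i\kappa}J_w(\kappa,K),
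\end{align*}
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{J_asymptotic}]
Suppose first that $y_0\coloneqq\kappa/K$ lies in $[a/2,2b]$. Substituting $y=y_0v$,
\begin{align*}
J_w(\kappa,K)=e^{\frac{\pi i}{4}}\,y_0\left(\frac{y_0}{e}\right)^{i\kappa}\int_0^\infty w(y_0v)\,e^{-i\kappa(v-1-\log v)}\,dv.
\end{align*}
The functions $v\mapsto w(y_0v)$ are supported in a fixed compact subset of $(0,\infty)$, and each of their derivatives is bounded uniformly in $y_0$. The function $v-1-\log v$ has a single critical point, at $v=1$, where its value is $0$ and its second derivative is $1$. By stationary phase \cite[Thm.\ 7.7.5]{Hor}, the last integral equals
\begin{align*}
e^{-\frac{\pi i}{4}}\sqrt{\frac{2\pi}{\kappa}}\,w(y_0)+\cO(\kappa^{-3/2})
\end{align*}
uniformly in $y_0$. This proves the first claim.

Now suppose that $\kappa<aK/2$ or $\kappa>2bK$. On $[a,b]$ the phase $\phi(y)=\kappa\log y-Ky$ satisfies $|\phi'(y)|\gg K+|\kappa|$, while $\phi''(y)$ and $\phi'''(y)$ are $\cO(|\kappa|)$. Two integrations by parts prove the second claim.
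\end{proof}

\begin{proof}[Proof of Lemma \ref{smooth_cubic}]
Let $N(x)=\sum_{\kappa_j\leq x}c_j$ and $w_1(y)=w(y)/y$. By Lemma \ref{cubic}, uniformly for $y\in[a,b]$,
\begin{align*}
K^{-2}N(Ky)=\frac{4}{3\pi^2}\,y^2(\log K)^3+\cO\!\left((\log K)^2\right).
\end{align*}
By partial summation, the left hand side of the lemma equals
\begin{align*}
\frac{\pi^{3/2}}{2K^2}\sum_jc_j\,w_1\!\left(\frac{\kappa_j}{K}\right)=-\frac{\pi^{3/2}}{2}\int_a^bK^{-2}N(Ky)\,w_1'(y)\,dy.
\end{align*}
It remains to note that $-\int y^2w_1'(y)\,dy=2\int w(y)\,dy$.
\end{proof}

The factors $\kappa^{-i\kappa}$ in Lemma \ref{stirling} and $\kappa^{i\kappa}$ in Lemma \ref{J_asymptotic} cancel, which leads to the formula we are after.

\begin{proposition}\label{I_formula}
For $K\geq 2$ and $T\geq 4a^{-2}$,
\begin{align*}
I_w(T,K)=\frac{\pi^{3/2}}{2K}\sum_j\frac{c_j}{\kappa_j}\,w\!\left(\frac{\kappa_j}{K}\right)\left(\frac{4T}{K}\right)^{i\kappa_j}+\cO\!\left(\frac{(\log K)^3}{K}+\frac{K}{\log T}\right).
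\end{align*}
\end{proposition}

\begin{proof}
We start from Lemma \ref{I_expansion}. For $aK/2\leq\kappa_j\leq 2bK$, Lemmas \ref{stirling} and \ref{J_asymptotic} give
\begin{align*}
r(\kappa_j)\,T^{i\kappa_j}J_w(\kappa_j,K)=\frac{\pi^{3/2}}{2K\kappa_j}\,w\!\left(\frac{\kappa_j}{K}\right)\left(\frac{4T}{K}\right)^{i\kappa_j}+\cO(K^{-3}).
\end{align*}
By Lemmas \ref{positivity} and \ref{cubic}, these errors contribute $\cO(K^{-1}(\log K)^3)$ in total. The remaining terms of Lemma \ref{I_expansion}, including all of those with the minus sign, contribute
\begin{align*}
\ll\sum_j\frac{c_j}{\kappa_j^{3/2}(K+\kappa_j)^{2}}\ll K^{-3/2}(\log K)^3
\end{align*}
by dyadic summation. Finally, $w(\kappa_j/K)$ vanishes unless $aK\leq\kappa_j\leq bK$.
\end{proof}

\section{Simultaneous approximation}

We now choose $T$ so that the phases in Proposition \ref{I_formula} are nearly trivial. Let $\|x\|$ denote the distance from $x$ to the nearest integer.

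\begin{definition}\label{B_def}
For $M\geq 2$ and an integer $q\geq 2$, define
\begin{align*}
\cB(M,q)\coloneqq\left\{u\geq 0\,:\,\left\|\frac{u\kappa_j}{2\pi}\right\|\leq\frac1q\ \text{ whenever }\kappa_j\leq M\right\}.
\end{align*}
\end{definition}

\begin{lemma}\label{box}
If $M$ is large enough that \eqref{weyl} holds, then for every $U>0$ the set $\cB(M,q)\cap[0,U]$ has Lebesgue measure at least $Uq^{-M^2}$.
\end{lemma}

\begin{proof}
Let $n\leq M^2$ be the number of $j$ with $\kappa_j\leq M$, and cover $(\R/\Z)^n$ by $q^n$ closed cubes of side $1/q$. For at least one of these cubes, the set $S$ of $u\in[0,U]$ for which $(u\kappa_j/2\pi)_{\kappa_j\leq M}$ lies in the cube has measure at least $Uq^{-n}$. The set $S$ is compact, and its translate $S-\min S$ is contained in $\cB(M,q)\cap[0,U]$.
\end{proof}

No information about multiplicities of the $\kappa_j$, or about linear relations among them, is needed here.

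\begin{proposition}\label{resonance}
Let $X$ be sufficiently large, and put
\begin{align*}
M\coloneqq\frac{(\log\log X)^{1/2}}{\log_3X}.
\end{align*}
There exists $\tau$ with $\exp(\sqrt{\log X})\leq\tau\leq\sqrt X$, not depending on $w$, such that the following holds. If $X$ is large in terms of $w$, then uniformly for $4\leq K\leq M$,
\begin{align*}
I_w\!\left(\frac{K\tau}{4},K\right)=\frac{4}{3\sqrt\pi}(\log K)^3\int_0^1w(y)\,dy+\cO\!\left((\log K)^2\right).
\end{align*}
\end{proposition}

\begin{proof}
Take $q=\lceil\log_3X\rceil$ and $U=\thalf\log X$. Then $M^2\log q=o(\log\log X)$, so that $Uq^{-M^2}>\sqrt{\log X}$ for large $X$. By Lemma \ref{box}, there is some $u\in\cB(M,q)$ with $\sqrt{\log X}\leq u\leq U$. Let $\tau=e^u$.

Apply Proposition \ref{I_formula} with $T=K\tau/4$. Its error term is $\cO(1)$, because $K\leq M\leq u\leq\log T$. Every $j$ which contributes to the sum has $\kappa_j\leq bK\leq M$, and hence
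\begin{align*}
\left(\frac{4T}{K}\right)^{i\kappa_j}=e^{iu\kappa_j}=1+\cO\!\left(\frac1q\right)=1+\cO\!\left(\frac{1}{\log K}\right).
\end{align*}
The coefficients of the sum are nonnegative by Lemma \ref{positivity}. Therefore Lemma \ref{smooth_cubic} both evaluates the main term and shows that the $\cO(1/\log K)$ contributes $\cO((\log K)^2)$.
\end{proof}

\section{Lower bounds for moments}

\begin{proof}[Proof of Theorem \ref{density}]
Fix $w$ supported in $[\thalf,1]$ with $\int w=1$. Let $K=\exp(B_1V^{1/6})$, where $B_1$ is a large absolute constant. Suppose that $u\in\cB(K,6)$ and $u\geq K$, and put $T=Ke^u/4$. Then $\Re\,(4T/K)^{i\kappa_j}\geq\thalf$ for all $\kappa_j\leq K$, and $K/\log T\leq 1$. Proposition \ref{I_formula} and Lemmas \ref{positivity} and \ref{smooth_cubic} give
\begin{align*}
\Re\,I_w(T,K)\geq\frac{2}{3\sqrt\pi}(\log K)^3-\cO\!\left((\log K)^2\right)\geq\frac13B_1^3\,V^{1/2}.
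\end{align*}
On the other hand, by Cauchy--Schwarz,
\begin{align*}
|I_w(T,K)|^2\ll T^{-2}\int_0^TE_2(t)^2\,dt.
\end{align*}
So $T\in\mathcal{T}_V$ if $B_1$ is large enough. It follows that $\{\log T:T\in\mathcal{T}_V\}$ contains a translate of $\cB(K,6)\cap[K,\infty)$. By Lemma \ref{box} this set has lower density at least $6^{-K^2}\geq\exp(-K^3)$, which proves the theorem with $B=3B_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ and $\tau$ be as in Proposition \ref{resonance}, and take $K=M$ and $T=M\tau/4$. For large $X$ we have $\exp(\sqrt{\log X})\leq T\leq X$. Consequently $\log_3T=\log_3X+\cO(1)$ and $\log K\sim\thalf\log_3T$. Taking real parts in Proposition \ref{resonance}, we find that for each fixed $w$, as $X\to\infty$,
\begin{align}\label{correlation}
\int_0^1\frac{E_2(Ty)}{\sqrt{Ty}}\,w(y)\cos\!\left(Ky-\frac\pi4\right)dy=\left(\frac{1}{6\sqrt\pi}\int_0^1w(y)\,dy+o(1)\right)(\log_3T)^3.
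\end{align}
Since $T$ does not depend on $w$, we are free to use different weights for the different assertions.

To prove \eqref{main_square}, choose $w$ with $w(y)\leq y$ for all $y>0$, and write $W=\int_0^1 w(y)\,dy$. By Cauchy--Schwarz, the square of the left hand side of \eqref{correlation} is at most
\begin{align*}
\left(\int_0^1\frac{E_2(Ty)^2}{T}\,dy\right)\left(\int_0^1y\cos^2\!\left(Ky-\frac\pi4\right)dy\right)=\left(\frac14+\cO\!\left(\frac1K\right)\right)\frac{1}{T^2}\int_0^TE_2(t)^2\,dt.
\end{align*}
Hence
\begin{align*}
\int_0^TE_2(t)^2\,dt\geq\left(\frac{W^2}{9\pi}-o(1)\right)T^2(\log_3T)^6.
\end{align*}
We may choose $w$ so that $W$ is as close to $\thalf$ as we like, and \eqref{main_square} follows.

Next, fix a nonzero $w$ supported in $[\thalf,1]$, independently of $\eps$. Then \eqref{correlation} gives
\begin{align}\label{L1}
\int_{T/2}^T|E_2(t)|\,dt\gg T^{3/2}(\log_3T)^3
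\end{align}
with an absolute implied constant. By Corollary \ref{increments} with $\theta=0$, the integral of $E_2$ itself over $[T/2,T]$ is $\cO(T^{3/2})$. Since $2\max(\pm E_2,0)=|E_2|\pm E_2$, we obtain \eqref{main_moments} for $A=1$. The general case follows from H\"older's inequality, which for $f\geq 0$ and $A\geq 1$ gives
\begin{align*}
\int_{T/2}^Tf(t)^A\,dt\geq T^{1-A}\left(\int_{T/2}^Tf(t)\,dt\right)^A.
\end{align*}

Finally, suppose that $E_2$ changes sign $n-1$ times in $[T/2,T]$. We may assume that $n\leq\log T$, as otherwise there is nothing to prove. Divide $[T/2,T]$ into $n$ intervals, of lengths $\delta_1T,\dots,\delta_nT$, on each of which $E_2$ does not change sign. Define $\theta<\thalf$ by $3/(1-\theta)=6-\eps/2$. Applying Corollary \ref{increments} to each interval, and then the concavity of $\delta\mapsto\delta^\theta$, we get
\begin{align*}
T^{-3/2}\int_{T/2}^T|E_2(t)|\,dt\ll_\eps\sum_{i=1}^n\delta_i^\theta+\frac{n}{\log T}\ll n^{1-\theta}.
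\end{align*}
Comparison with \eqref{L1} gives $n\gg_\eps(\log_3T)^{6-\eps/2}$. Thus $n-1\geq(\log_3T)^{6-\eps}$ once $X$ is large in terms of $\eps$.
\end{proof}

\end{document}
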